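# Complete Symbolic Dynamics and Transport in a Caldera Potential Energy Surface at High Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsanikas and Wiggins described, by numerical computation, four cases of the phase space structure of the two-dimensional caldera and three mechanisms of transport. We prove that there is a further case, which contains all sufficiently large energies, and we determine its structure completely. The whole set of trapped trajectories is uniformly hyperbolic. Every sequence of the four potential walls without immediate repetitions is followed by exactly one trapped trajectory. The mechanisms of entrance and exit therefore hold for every periodic orbit and all four channels. There are no KAM tori, escape is exponential, and dynamical matching fails, since all sixteen transitions between channels occur. The result holds for all parameter values of the model and survives weak stretching and arbitrary cubic asymmetry. The proof is analytic. We do not compute the threshold energy.

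*Keywords:* caldera potential, chaotic scattering, uniform hyperbolicity, symbolic dynamics, reaction dynamics.

## 1. Introduction

This paper gives a rigorous description of transport in the caldera potential energy surface at high energy. A caldera is a shallow basin enclosed by four walls, with an exit channel between each pair of neighbouring walls. It models reactions in which an intermediate can decay to several products.

Carpenter [1985] observed that the direction of entry can select the product, an effect called dynamical matching. Collins et al. [2014] introduced the model used here, and their simulations show matching weakening as the energy rises. Katsanikas and Wiggins [2018] computed its phase space at energies between 17 and 30 and distinguished four cases. In the last one, Case IV, the vertical periodic orbit is stable, and no upper limit on the energy is given. They attributed entrance, trapping and exit to the invariant manifolds of a few unstable periodic orbits. Later computations linked the loss of matching in stretched calderas to heteroclinic connections [Katsanikas & Wiggins, 2019; Katsanikas et al., 2020]. These studies are numerical and follow selected orbits.

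We show that Case IV ends and that at all sufficiently large energies *every* trapped trajectory can be classified. This proves the entrance and exit mechanisms in that regime and shows that they govern all trajectories.

The closest rigorous work known to us concerns threefold symmetric potentials. Symbolic subsystems were constructed for the monkey saddle and the Hénon–Heiles potential by Rod [1973] and Churchill and Rod [1976]; see also Churchill et al. [1979]. The onset of full hyperbolicity for Hénon–Heiles has been studied numerically [Nieto et al., 2020]. Complete codings are known for dispersing billiards [Morita, 1991] and for Coulombic centres at high energy [Klein & Knauf, 1992]. The negative curvature used in the latter is unavailable here, because the Jacobi metric of the standard caldera has positive curvature. Our tools are classical: isolation by a convexity inequality [Conley & Easton, 1971], invariant cones [Wojtkowski, 1985] and nested curves [Moser, 1973]. The new ingredients are the inequality of Lemma 1, the classification of Lemma 3 and the cone estimates.

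Section 2 introduces the model and the surfaces of section. Section 3 states and proves the results, and Section 4 relates them to the three mechanisms. Appendix A contains the analysis of the variational equations.

## 2. Model and Methods

### 2.1. Hamiltonian system and equations of motion

The Hamiltonian is $H=\frac12(p_x^2+p_y^2)+V$, where

$$V=c_1r^2+c_2y-c_3R,\qquad r^2=x^2+y^2,\qquad R=x^4-6x^2y^2+y^4, \tag{1}$$

and $c_3<0$. The standard values are $c_1=5$, $c_2=3$, $c_3=-3/10$.

Put $\kappa=-c_3$ and $\rho=(E/\kappa)^{1/4}$. We measure length in units of $\rho$ and time in units of $1/(2\sqrt\kappa\,\rho)$. With $v=(\dot x,\dot y)$, the surface $H=E$ becomes

$$\tfrac12|v|^2+\tfrac14R+U=\tfrac14,\qquad U=\frac{c_1r^2}{4\sqrt{\kappa E}}+\frac{c_2\,y}{4\kappa^{1/4}E^{3/4}}. \tag{2}$$

More generally, we let $U$ be any polynomial of degree at most four, and write $\|U\|$ for the largest modulus of its coefficients.

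Define
$$G=r^2+6|xy|.$$
The *channels* I, II, III, IV correspond to the four quadrants. A trajectory *exits* through a channel if it eventually stays in that quadrant and $G\to\infty$, possibly in finite time. It *enters* through a channel if its time reverse exits there. It is *trapped* if it is bounded for all positive and negative times.

The *top wall region* is $\{y>3/4,\ |x|<1/2\}$. The right, bottom and left regions are its rotations. The *itinerary* of a trajectory lists its visits to these regions in order. A sequence of walls is *allowed* if consecutive entries differ.

Until Section 3.4 we study the limit system $U=0$:

$$\ddot x=x(3y^2-x^2),\qquad \ddot y=y(3x^2-y^2),\qquad 2|v|^2=1-R. \tag{3}$$

It is invariant under the symmetries of the square and under time reversal.

### 2.2. Escape and surfaces of section

The function $G$ has convex corners on the axes, so its one-sided time derivatives satisfy $\dot G_-\le\dot G_+$. Let $\lambda=\sqrt{3/2}$ and

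$$f_+=\dot G_++\lambda\left(G-\tfrac73\right),\qquad f_-=-\dot G_-+\lambda\left(G-\tfrac73\right).$$

**Lemma 1.** *Along every solution of (3), $e^{-\lambda t}f_+$ is strictly increasing and $e^{\lambda t}f_-$ is strictly decreasing.*

*Proof.* Put $\sigma=|xy|$. Equations (3) give $(r^2)^{\cdot\cdot}=6|v|^2-2$ and $(xy)^{\cdot\cdot}=2\dot x\dot y+2xyr^2$. Away from the corners, therefore,

$$\ddot G-\lambda^2\left(G-\tfrac73\right)=6(\dot x\pm\dot y)^2+\tfrac32h,\qquad h=r^2(8\sigma-1)-6\sigma+1. \tag{4}$$

If $\sigma\ge1/8$, then $r^2\ge2\sigma$ gives $h\ge(4\sigma-1)^2$. If $\sigma<1/8$, we use $R=r^4-8\sigma^2\le1$. This gives $r^2\le1+4\sigma^2$ and $h\ge2\sigma-4\sigma^2+32\sigma^3$.

Thus $h\ge0$, with equality at only finitely many points of the plane. Since $\dot G$ can only jump upwards, both claims follow. ∎

Call a state *admissible* if $f_+\le0$ and $f_-\le0$. An admissible state satisfies $G\le7/3$ and $|\dot G_\pm|\le\lambda(7/3-G)$. Lemma 1 has two consequences.

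- If $f_+\ge0$ at some time, the trajectory exits. Hence trapped trajectories have $f_\pm<0$.
- An arc with admissible ends is admissible throughout. It has $f_+<0$ at its start and $f_-<0$ at its end.

A *top bounce* is an admissible state with $y\ge3/4$ and $\dot y=0$. Bounces at the other walls are defined by symmetry. These four sets are our surfaces of section. We use coordinates $(x,\dot x)$ on the top and bottom sections and $(y,\dot y)$ on the other two. Write $B$ for the top section and $p=\dot x$.

**Lemma 2.**

(a) *An admissible state with $\dot y=0$ and $|x|\le|y|$ has $y^2<3/8$ or $y^2>0.89$.*

(b) *On $B$ we have $|p|+\lambda|x|<5/16$, $|x|<1/5$, $0.943<y<1.062$ and $|\ddot y|>0.846$.*

(c) *In the rectangle $|x|\le1/5$, $|p|\le5/16$, the set $B$ is given by $\Psi(|x|,|p|)\le0$, where $\Psi$ is strictly increasing in each argument. On $B$, $f_+$ vanishes exactly on the two exit sides $B^\pm=\{\Psi=0,\ \pm x\ge0,\ \pm p\ge0\}$, and $f_-$ vanishes exactly on $\{\Psi=0,\ xp\le0\}$.*

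(d) *States of $B^+$ exit through channel I, and states of $B^-$ through channel II.*

*Proof.* When $\dot y=0$ and $y>0$,

$$\max(f_+,f_-)=|p|(2|x|+6y)+\lambda\left(G-\tfrac73\right)=:\Psi. \tag{5}$$

(a) For $|x|\le y\le1$ we have $2p^2\ge1-y^4$. So $\Psi\le0$ implies $12w(1-w^2)-(7/3-w)^2\le0$, where $w=y^2$. The left side is concave for $w\ge0$ and is positive at $w=3/8$ and at $w=0.89$.

(b) From $G\le7/3$ and $y\ge3/4$ we get $|x|<0.4$, so (a) gives $y^2>0.89$. Then (5) gives
$$|p|+\lambda|x|\le\lambda(7/3-y^2)/(6y)<5/16.$$
The energy equation reads

$$y^2=3x^2+\sqrt{1-2p^2+8x^4}. \tag{6}$$

If $|x|\ge1/5$, then $|p|<0.07$, so $y^2\ge1.12$ and $G>7/3$. This is impossible. The remaining bounds follow from (6) and $|\ddot y|=y(y^2-3x^2)$.

(c) Substitute (6) in (5). The result increases with $|x|$, because $y$ does. On the rectangle,

$$\frac{\partial\Psi}{\partial|p|}=2|x|+6y-\frac{|p|\,(6|p|+2\lambda y+6\lambda|x|)}{y(y^2-3x^2)}>5.6-2.3>0.$$

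Finally, $\Psi=f_+$ when $xp\ge0$ and $\Psi=f_-$ when $xp\le0$. The other function is strictly smaller when $xp\neq0$.

(d) Starting on $B^+$, we have $f_+>0$ for $t>0$. Hence $G$ increases while it is at most $7/3$, and (4) keeps it increasing afterwards. Also $G(0)>0.89$, and $\dot G>1.6$ while $G\le1$. Thus $G>1$ for $t\ge0.07$.

For $0<t\le0.07$ we have $y>0.9$ and $x>0$, since $\ddot x$ has the sign of $x$ there. On the axes $G=r^2\le1$, so the trajectory never leaves the first quadrant. Reflection gives the statement for $B^-$. ∎

In the square $\max(|x|,|y|)\le3/4$ we have $(r^2)^{\cdot\cdot}=1-3R\ge13/256$. At admissible states with $y\ge3/4$ we have $\ddot y\le-0.07$. An admissible trajectory therefore bounces at bounded time intervals, once in each visit to a wall region. We call the arc between consecutive bounces a *passage*. A bounce that does not begin a passage leads to exit.

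## 3. Results

**Theorem.** *There is $\varepsilon_0>0$ such that the following hold on the energy surface (2) whenever $\|U\|<\varepsilon_0$.*

1. **Trapped set.** *The set $\Lambda$ of all trapped trajectories is compact and uniformly hyperbolic. The itinerary conjugates its return map to the shift on all allowed bi-infinite sequences of the four walls.*
2. **Connections.** *Every periodic orbit is hyperbolic. Any two are joined in both directions by transverse heteroclinic orbits.*
3. **Transitions.** *Choose any entrance channel, any exit channel and any finite allowed word. A nonempty open set of trajectories enters and exits through those channels and has that word in its itinerary.*
4. **Escape.** *The states that never exit form the stable set $W^s(\Lambda)$. This set has zero volume and is the boundary of each of the four exit basins. The volume of the states that remain in $\{G\le3\}$ during $[0,t]$ is at most $Ce^{-\gamma t}$, for some $C,\gamma>0$.*

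*In particular, for all $c_1,c_2\in\mathbb R$ and $c_3<0$, these statements hold for the caldera (1) at every sufficiently large energy.*

The last assertion follows from (2). It remains true if we add any cubic polynomial to $V$, or replace $x$ by $\ell x$ with $\ell$ close enough to 1.

### 3.1. The two kinds of passage

Let a passage start from $(x_0,p_0)\in B$ at $t=0$, with height $y_0$, and end at time $t_f$.

For $y\ge4/5$, the bound $G\le7/3$ gives $|x|\le0.331<(\sqrt2-1)y$ and $\ddot y\le-0.24$. Put $\Delta=y_0-4/5\in(0.143,\,0.262)$. The first time $t_*$ at which $y=4/5$ then satisfies

$$t_*\le2.89\sqrt\Delta\le1.48. \tag{7}$$

Let $t_e>t_*$ be the first time at which $|x|=(\sqrt2-1)y$, that is, $R=0$.

**Lemma 3.** *Every passage from the top wall is of one of two kinds.*

(a) **Straight.** *It ends at the bottom wall. Along it $y$ decreases, $\dot y^2\ge\frac25-\frac12y^4$ and $|x|\le0.21$.*

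(b) **Turning.** *Up to the reflection $x\mapsto-x$, it ends at the right wall, has $x+y>0$ throughout, and crosses $y=x$ exactly once, at a time $t_1$. On $[t_e,t_1]$ we have $(\sqrt2-1)y\le x\le y$, and $d=y-x$ satisfies $\dot d<0$ and $\dot d^2\ge\frac23r^4$.*

*Proof.* Put $J_x=\frac12\dot x^2+\frac14x^4$ and $J_y=\frac12\dot y^2+\frac14y^4$. Then

$$\dot J_x=3x\dot x\,y^2,\qquad \dot J_y=3y\dot y\,x^2,\qquad J_x+J_y=\tfrac14+\tfrac32x^2y^2 .$$

By Lemma 2(b), $J_x<1/20$ at top and bottom bounces. Similarly $J_y<1/20$ at the other bounces.

*Straight passages.* Suppose $J_x\le1/20$ throughout. Then $J_y\ge1/5$, which is the stated bound on $\dot y^2$. So $\dot y$ can vanish only at a bounce, and the passage descends to the bottom wall.

The descent from $y=4/5$ to $y=0$ takes time at most $1.82$. By (7) and symmetry, each half of the passage lasts at most $3.3$.

Let $b=\max|x|$ and suppose $b>1/5$. The maximum is attained at an interior time, say with $x=b$, $\dot x=0$ and $|y|\le b/\sqrt3$. Since $b^4\le1/5$, Lemma 2(a) with the coordinates exchanged gives $b<0.613$.

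Follow the passage in the time direction in which $|y|$ increases. While $x>0$ we have $\ddot x\ge-b\max(b^2-3y^2,0)$. Also $|\dot y|\ge0.62$ for $|y|\le b/\sqrt3$. Hence

$$\dot x\ge-\frac b{0.62}\int_0^{b/\sqrt3}(b^2-3y^2)\,dy\ge-0.63\,b^4 .$$

It follows that $x\ge b-2.1b^4>0$ up to the bounce, and so $b-2.1b^4<1/5$. The left side is concave and exceeds $1/5$ at $b=0.21$ and at $b=0.613$. Therefore $b<0.21$.

*Turning passages.* Otherwise let $t_a=\inf\{t:J_x>1/20\}$. There are times arbitrarily close to $t_a$ at which $J_x>1/20$ and $x\dot x>0$. From such a time, $J_x$ does not decrease until $\dot x$ vanishes. At that moment $x^4>1/5$ and $3y^2\le x^2$, so it is a bounce by Lemma 2(a). The passage cannot end earlier, at a top or bottom bounce, because $J_x>1/20$.

After a reflection, the passage thus ends at the right wall, and $x,\dot x>0$ on $(t_a,t_f)$. Time reversal gives a time $t_b$ such that $y>0>\dot y$ on $(0,t_b)$ and $J_y\le1/20$ on $[t_b,t_f]$. Since $J_x+J_y\ge1/4$, we have $t_a<t_b$.

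Wherever $R\le0$ we have $|v|^2\ge1/2$. At such points,

$$|\dot x|\le\sqrt{0.1},\ \ \dot y\le-\sqrt{0.4}\quad(t\le t_a),\qquad |\dot y|\le\sqrt{0.1},\ \ \dot x\ge\sqrt{0.4}\quad(t\ge t_b). \tag{8}$$

Between $t_a$ and $t_b$ we have $\dot x>0>\dot y$. So $\dot d<0$ wherever $R\le0$, and $d$ vanishes exactly once.

The function $x+y$ is positive on $(t_a,t_b)$. By (8) it would be decreasing at a zero in $[0,t_a]$ and increasing at a zero in $[t_b,t_f]$. Hence it has no zero.

In the sector $|x|<y$,
$$\big(y^2(x/y)^{\cdot}\big)^{\cdot}=4xy(y^2-x^2).$$
So from $t_e$ onwards $|x|/y$ increases until it reaches 1. This gives $(\sqrt2-1)y\le x\le y$ on $[t_e,t_1]$. On that interval $G\ge(1+3/\sqrt2)r^2$, so $r^2<3/4$. Three situations remain.

- If $\dot x\ge0\ge\dot y$, then $\dot d^2\ge|v|^2\ge1/2>\frac23r^4$.
- If $\dot x<0$, then $x<x_0<1/5$, because $x\dot x$ is nondecreasing in the sector.
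- If $\dot y>0$, the trajectory has already entered the region $y<\sqrt3\,x$. It stays there until $t_f$, and $y\dot y$ is nondecreasing there. So $y<y(t_f)<1/5$.

In the last two situations $r^2<0.28$, while (8) gives $\dot d^2\ge0.1>\frac23r^4$. ∎

### 3.2. The return map

Let $F$ send the first bounce of a passage to its last. Passages have bounded duration, and bounces are transverse crossings of the sections well above the level $3/4$. So a limit of passages is a passage. Hence the domain $\mathcal D$ of $F$ is compact and $F$ is continuous.

Near each point of $\mathcal D$ the flow extends $F$ smoothly. A nearby bounce belongs to $\mathcal D$ exactly when its image under this extension is a bounce.

**Lemma 4.** *For a passage from the top wall, $\det DF=1$. All four entries of $DF$ are positive if the passage ends at the bottom or right wall. All four are negative if it ends at the left wall.*

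The proof is in Appendix A.

A *crossing curve* is a piecewise $C^1$ curve in $B$ that runs from $B^-$ to $B^+$ and whose tangents are nonzero vectors with nonnegative components. We use the same term at the other walls.

**Lemma 5.** *A crossing curve meets $\mathcal D$ in exactly three arcs, one for each of the other walls. The map $F$ sends each arc onto a crossing curve. The curve also contains states that exit through each of the four channels.*

*Proof.* Let $\Gamma\subset B$ be a crossing curve. Its ends are not in $\mathcal D$, since $f_+<0$ at the start of a passage.

At the end of a passage $f_-<0$. By Lemma 2(c), the image of a point of $\Gamma\cap\mathcal D$ therefore lies in the interior of a section or in the relative interior of an exit side. By Lemma 4, both coordinates of the image vary strictly monotonically, and in the same sense, along $\Gamma$.

Lemma 2(c) now shows that $\Gamma\cap\mathcal D$ is a compact one-dimensional manifold with boundary. It is a finite union of arcs, each mapped onto a curve that joins the two exit sides.

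All points of $\Gamma$ outside the interiors of these arcs exit. The exit channel is locally constant, because $G>7/3$ and $\dot G>0$ is an open condition that fixes the channel. Lemmas 2(d) and 4 determine the channels at the two ends of each arc, in the direction of $\Gamma$:

| Next wall | First end | Last end |
|---|---|---|
| left | II | III |
| bottom | III | IV |
| right | IV | I |

The curve begins with channel II and ends with channel I. The only possible succession is II, III, IV, I, so each kind of arc occurs exactly once. ∎

### 3.3. The trapped set of the limit system

Let $K$ be the set of bounces of trapped trajectories. It is compact and lies in the interior of the sections.

*Hyperbolicity.* Write $DF=\pm\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}$. By compactness, the $a_{ij}$ lie between two positive constants on $\mathcal D$.

Take a vector whose components have nonnegative product. Its image has components of the same sign and of comparable size. Their product has been multiplied by at least
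$$a_{11}a_{22}+a_{12}a_{21}=1+2a_{12}a_{21}.$$
So this cone is strictly invariant and its vectors grow exponentially. Time reversal gives the complementary stable cone. Hence $K$ is uniformly hyperbolic.

*Existence.* Fix a crossing curve and an allowed forward itinerary starting at its wall. Lemma 5 gives nested arcs that follow the first $n$ symbols. Their $n$th images are monotone curves, so they have bounded length. The arcs therefore shrink to a single point.

Thus every crossing curve contains exactly one point with the given forward itinerary. Starting at index $-n$ and letting $n\to\infty$ produces, by compactness, a point of $K$ with any allowed bi-infinite itinerary.

*Uniqueness.* Suppose $(x,p)$ and $(x',p')$ in $K\cap B$ have the same itinerary. After time reversal and relabelling, we may assume $x\le x'$ and $p\le p'$.

Join the two points by straight segments through the point of $[x,x']\times[p,p']$ nearest to the origin. This path lies in $B$ by Lemma 2(c). Extend it forwards by raising any negative coordinates to zero and then increasing $x$ until $B^+$ is reached. Extend it backwards in the symmetric way. The result is a crossing curve through both points, so they coincide.

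The itinerary map is therefore a continuous bijection between compact spaces. This proves part 1 for $U=0$.

Let $P_0$ be the vertical periodic orbit. A short piece of its unstable curve extends to a crossing curve in the same way. The nested arcs eventually lie inside that piece, so the unstable manifold $W^u(P_0)$ contains a crossing curve. By Lemma 5,

$$W^u(P_0)\ \text{meets all four exit basins.} \tag{9}$$

### 3.4. The caldera at high energy

We use three standard facts about a compact, locally maximal hyperbolic set $K$ of a smooth surface diffeomorphism.

- **Persistence** [Shub, 1987]. Every $C^1$-close map has, in a fixed small neighbourhood of $K$, a hyperbolic maximal invariant set. It is conjugate to $K$ by a homeomorphism close to the identity. Compact pieces of invariant manifolds vary continuously. A forward orbit that stays in the neighbourhood lies on the stable manifold of a point of the set.
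- **Inclination lemma** [Shub, 1987]. The forward images of an arc transverse to the stable manifold of a hyperbolic periodic point accumulate on its whole unstable manifold.
- **Escape** [Bowen, 1975, Proposition 4.8 and Theorem 4.11, with shadowing]. Suppose $K$ is transitive and is not an attractor. Then the area of the set of points whose first $n$ iterates stay in a small neighbourhood of $K$ decays exponentially in $n$.

*Proof of the Theorem.* We first exclude trapped trajectories far from the centre. Let $\varepsilon=\|U\|$. The calculation in Lemma 1 and the energy equation give

$$\ddot G\ge12\sigma r^2-2-C\varepsilon(1+r^4),\qquad r^4-8\sigma^2\le1+C\varepsilon(1+r^4).$$

For $r\ge3$ and small $\varepsilon$, the second inequality gives $\sigma\ge r^2/3$, and then the first gives $\ddot G\ge1$.

For $r\le3$, $G\ge3$ and $\varepsilon=0$, the inequality $h\ge0$ gives $12\sigma r^2-2\ge\frac32(G-\frac73)\ge1$. By compactness, $\ddot G\ge1/2$ on $\{G\ge3\}$ for all small $\varepsilon$. The accessible part of this set does not meet the axes.

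Consequently a state with $G>3$ and $\dot G\ge0$ exits through its own quadrant. The exit basins are open, trajectories that do not exit are bounded in forward time, and $\Lambda\subset\{G\le3\}$.

As $\varepsilon\to0$, every limit of trapped trajectories is a trapped trajectory of (3). So for small $\varepsilon$ the whole of $\Lambda$ lies in any prescribed neighbourhood of the unperturbed trapped set. The perturbed return map is $C^1$-close to $F$ near $K$. The unperturbed trapped trajectories cross the boundaries of the wall regions transversally, so itineraries are preserved. Persistence proves part 1.

For two periodic itineraries there is an allowed sequence that agrees with the first in the distant past and with the second in the distant future. Its trajectory is heteroclinic, and it is transverse because it lies in a hyperbolic set. This proves part 2.

Property (9) persists for the continuation of $P_0$. Indeed, it involves only four points of the unstable manifold, each of which reaches the open set $\{G>3,\ \dot G>0\}$ in finite time.

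By part 2 and the inclination lemma, the unstable manifold of every periodic orbit $Q$ meets all four exit basins. Hence every point of $W^s(Q)$ lies in the closure of each exit basin. By time reversal, $W^s(Q)$ also contains trajectories that enter through each channel.

Choose $Q$ whose itinerary contains the given word, and a point of $W^s(Q)$ that enters through the given channel. All nearby points enter through that channel and follow the word. An open set of them exits through the prescribed channel. This proves part 3.

A trajectory that does not exit has its limit set in $\Lambda$, so it belongs to $W^s(\Lambda)$. By the coding, $W^s(Q)$ is dense in $W^s(\Lambda)$. Hence $W^s(\Lambda)$ lies in the boundary of each basin. Conversely, a boundary point of a basin cannot exit, because the basins are open and disjoint.

Finally, a trajectory that stays in $\{G\le3\}$ for a long time is close to $\Lambda$, apart from initial and final intervals of bounded length. This follows from compactness. The set $\Lambda$ is transitive, and by (9) it is not an attractor. Bowen's estimate, together with bounded return times and conservation of volume, gives the exponential bound. It also shows that $W^s(\Lambda)$ has zero volume. ∎

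### 3.5. The end of Case IV

The constant $\varepsilon_0$ comes from a compactness argument. The loss of stability that ends Case IV can, however, be bounded explicitly.

**Proposition.** *For the standard parameters, the vertical periodic orbit is hyperbolic at every energy $E\ge90$.*

*Proof.* In the original variables the orbit satisfies $\ddot y=-3-10y-1.2y^3$, and its normal variational equation is $\ddot\xi+(10-3.6y^2)\xi=0$.

If $y^2\ge0.2E-5.8\ge12.2$, then $V(0,y)\ge E-29+0.3y^4-3|y|>E$. So $y^2<0.2E-5.8$ on the orbit.

The periodic function $\psi=0.4E-1-y^2$ is therefore positive. The energy equation gives

$$\ddot\psi+(10-3.6y^2)\psi=-\tfrac1{10}(9y-10)^2+y^2(41.7-1.44E+7.2y^2)<0 .$$

Integrating against the positive periodic ground state shows that the lowest periodic eigenvalue of $-d^2/dt^2-(10-3.6y^2)$ is positive. Below that eigenvalue, the monodromy matrix of Hill's equation has trace greater than 2 [Magnus & Winkler, 1966]. ∎

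## 4. Summary and conclusions

At all sufficiently large energies the caldera has the same symbolic dynamics as a billiard with four well separated discs. The $n$th iterate of the return map has exactly $3^n+3(-1)^n$ fixed points, and its topological entropy is $\log3$.

For each channel, exactly one periodic orbit alternates between the two adjacent walls. By uniqueness it is its own time reverse, so it comes to rest at both walls and spans the channel. We call it the *gate orbit*. The three mechanisms of Katsanikas and Wiggins [2018] take the following form.

1. **Entrance and trapping.** The unstable manifold of each gate orbit meets the stable manifold of every periodic orbit transversally. Trajectories from any channel can follow any periodic orbit for arbitrarily long times.

2. **Trapping and exit.** The unstable manifold of every periodic orbit meets the stable manifolds of all four gate orbits, the upper ones included. There are no KAM tori, and almost every trajectory exits.

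3. **Dynamical matching.** Complete matching is impossible. Open sets of trajectories entering through an upper channel leave through each of the four channels.

The theorem has three limitations. It gives no numerical value for the threshold energy. It does not address the energies between 17 and 30 used in the original computations. It also does not show that the gate orbits are the continuations of the Lyapunov families from the saddle energies.

## Appendix A. Linear stability along a passage

We prove Lemma 4. A variation $(\xi,\eta)$ tangent to the energy surface satisfies

$$\ddot\xi=k\xi+m\eta,\qquad \ddot\eta=m\xi-k\eta,\qquad \dot x\dot\xi+\dot y\dot\eta=\ddot x\xi+\ddot y\eta, \tag{A1}$$

where $k=3(y^2-x^2)$ and $m=6xy$. The velocity $(\dot x,\dot y)$ is one solution. Put

$$A=\dot x\eta-\dot y\xi,\qquad D=\ddot x\dot\eta-\ddot y\dot\xi,\qquad g=(\ddot x,\ddot y).$$

Adding a multiple of the flow direction changes neither $A$ nor $D$. Since $|g|=r^3$, (A1) gives

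$$\ddot A=2D,\qquad (v\cdot g)\dot A=r^6A+|v|^2D,\qquad \Big(\frac{\dot A}{|v|^2}\Big)^{\cdot}=-\frac{2r^6A}{|v|^4}. \tag{A2}$$

Take a nonzero variation tangent to $B$ with $\xi(0)\ge0$ and $\dot\xi(0)\ge0$. We follow it to the middle of the passage.

**Step 1: near the wall.** On $[0,t_e)$ we have $\ddot y<0$, $k>0$ and $R>0$. We measure variations at fixed $\dot y$:

$$\tau=\dot\eta/\ddot y,\qquad X=\xi-\tau\dot x,\qquad P=\dot\xi-\tau\ddot x .$$

At $t=0$ these are the section coordinates. From (A1), $\dot\tau=mX/\ddot y-k(\dot xP-\ddot xX)/\ddot y^2$. Using the identities

$$m\ddot y+k\ddot x=3xr^4,\qquad k\ddot y^2-2m\ddot x\ddot y-k\ddot x^2=3r^4R,$$

we obtain

$$\dot X=-cX+\Big(1+\frac{k\dot x^2}{\ddot y^2}\Big)P,\qquad \dot P=\frac{3r^4R}{\ddot y^2}X+cP,\qquad c=\frac{3r^4x\dot x}{\ddot y^2}. \tag{A3}$$

The off-diagonal coefficients are positive, so $X,P>0$ on $(0,t_e)$. Moreover,

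$$D=|\ddot y|P,\qquad |\ddot y|A=(v\cdot g)X-\dot x^2P. \tag{A4}$$

In particular $A$ is convex on $[0,t_e]$.

**Step 2: positivity at $t_*$.** Consider first the solution with $(X,P)=(0,1)$ at $t=0$. Lemma 2(b) gives $|x_0p_0|<0.02$ and

$$A(0)=-\frac{p_0^2}{|\ddot y_0|}\ge-0.12,\qquad \dot A(0)=-\frac{p_0\ddot x_0}{|\ddot y_0|}\ge-0.08 .$$

The product $x\dot x$ is nondecreasing. So within $[0,t_*]$ the coefficient $c$ is negative only on an initial interval, on which $|x|$ decreases from $|x_0|<1/5$. There $r^2/|\ddot y|<1.64$ and $\int|x\dot x|\,dt\le1/50$. Hence $P\ge e^{-0.162}>0.85$ on $[0,t_*]$.

Integrating $\ddot A\ge-1.7\,\ddot y$ twice and using (7), we get

$$A(t_*)\ge1.7\Delta-0.24\sqrt\Delta-0.12>0,$$

because $\Delta>0.143$. By (A4), $v\cdot g>0$ at $t_*$.

The flow of (A3) preserves orientation, so this solution has the smallest ratio $X/P$ among those under consideration. By (A4), all of them have $A(t_*)>0$. The second identity in (A2) then gives
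$$\dot A\ge r^3A/|v|\ge A/1.4\quad\text{at }t_*.$$
By convexity,

$$A>0,\qquad \dot A>0,\qquad D\ge0\qquad\text{on }[t_*,t_e]. \tag{A5}$$

**Step 3: turning passages.** Put $s=x+y$ and $d=y-x$. On $[t_e,t_1]$ we measure variations at fixed $d$:

$$\theta=(\eta-\xi)/\dot d,\qquad S=\xi+\eta-\theta\dot s,\qquad T=\dot\xi+\dot\eta-\theta\ddot s .$$

Now $\dot\theta=(\ddot sS-\dot sT)/\dot d^2$, and hence

$$\dot S=-\frac{\dot s\ddot s}{\dot d^2}S+\Big(1+\frac{\dot s^2}{\dot d^2}\Big)T,\qquad \dot T=\Big(m-\frac{\ddot s^2}{\dot d^2}\Big)S+\frac{\dot s\ddot s}{\dot d^2}T. \tag{A6}$$

We also have

$$2A=-\dot d\,S,\qquad 2(v\cdot g)T=\ddot s^2S-2\dot d\,D. \tag{A7}$$

Let $\alpha\in[0,\pi/8]$ be the angle between the position vector and the diagonal. Then $m=3r^2\cos2\alpha$ and $\ddot s=\sqrt2\,r^3\cos3\alpha>0$. So $\ddot s^2/m\le\frac23r^4\le\dot d^2$ by Lemma 3(b). The off-diagonal coefficients in (A6) are therefore nonnegative.

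At $t_e$, (A2) and (A5) give $v\cdot g>0$, and then (A7) gives $S,T>0$. Thus $S,T>0$ at $t_1$.

**Step 4: straight passages.** Let $t_1$ now denote the time at which $y=0$, and put $a=\dot A(t_e)$. Since $t_e-t_*\le1.82$, convexity and Step 2 give $A(t_e)\le3.3a$.

On $[t_e,t_1]$ we have $|x|\le0.21$ and $0\le y\le0.507$. Therefore

$$t_1-t_e\le0.84,\qquad r^6\le0.0274,\qquad 0.45\le|v|^2\le0.55,\qquad |v(t_e)|^2=\tfrac12 .$$

As long as $\dot A\ge0$, the last identity in (A2) gives $\dot A\le1.1a$, and so $A\le4.3a$. The same identity then gives

$$\frac{\dot A}{|v|^2}\ge2a-\frac{2(0.0274)(4.3)(0.84)}{0.45^2}\,a>a .$$

Thus $A,\dot A>0$ at $t_1$.

**Step 5: the complete passage.** At $t_1$ use the coordinates $(S,T)$ for a turning passage and $(A,\dot A)$ for a straight one. The symplectic form, reduced modulo the flow direction, is $dX\wedge dP$ at the bounce. At $t_1$ it is $\frac12\,dS\wedge dT$ or $|v|^{-2}dA\wedge d\dot A$, respectively.

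The matrix $M_1$ of the first half of the passage therefore has positive determinant. By Steps 3 and 4 its entries are positive.

Reverse time in the second half. Then reflect in $y=x$ for a turning passage, or in $y=0$ for a straight one. This produces the first half of another passage from the top wall, whose matrix $M_2$ has the same two properties. At both ends the transformation acts on our coordinates as $\Theta=\operatorname{diag}(1,-1)$. Hence

$$DF=(\Theta M_2^{-1}\Theta)\,M_1 ,$$

and both factors have positive entries. The determinant is 1 because the section coordinates are canonical. A passage to the left wall is obtained by $x\mapsto-x$, which changes the sign of the matrix. ∎
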